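\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Integral THH of the connective $K(1)$-local sphere]{On the integral topological Hochschild homology of the connective $K(1)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $j$ be the connective cover of the $K(1)$-local sphere at an odd prime $p$. We compute the integral homotopy ring of the $p$-complete spectrum $THH(j)$ and split $THH(j)$ into explicit $j$-modules. The method is to prove that $THH(j;\ell)$ is even and then descend along $j\to\ell$.
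\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and let $j=\tau_{\ge0}L_{K(1)}S$. This is the $p$-complete image of $J$ spectrum, and it is also the $p$-completed algebraic K-theory of a suitable finite field. Trace methods \cite{DGM} approach $K(j)$ through $THH(j)$. This makes $THH(j)$ a basic input for the study of iterated K-theory of finite fields in the red-shift program of Ausoni and Rognes \cite{AuR}.

Angeltveit and Rognes computed the mod $p$ homology of $THH(j)$ \cite{AnR}. Angelini-Knoll \cite{AK} computed its mod $(p,v_1)$ homotopy, which is the homology of
\[E(\alpha_1,\lambda_1',\lambda_2)\otimes P(\mu_2)\otimes\Gamma(\sigma b),\qquad d\lambda_2=\alpha_1\lambda_1'.\]
H\"oning \cite{Ho} and Lee and Levy \cite{LL} gave other proofs and treated related ring spectra, again modulo $(p,v_1)$. For the Adams summand $\ell$ more is known. McClure and Staffeldt found the mod $p$ homotopy of $THH(\ell)$ \cite{MS}, and Angeltveit, Hill and Lawson found the integral homotopy \cite{AHL}. We know of no earlier computation of either the mod $p$ or the integral homotopy of $THH(j)$. Here we give the integral computation, including products.

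Put $q=2p-2$ and $L_k=(p^k-1)/(p-1)$, and let $\nu$ be the $p$-adic valuation. The groups are read off from digits. Let $N$ be an integer whose base $p$ expansion begins with $1$. Take the longest initial segment of the expansion that uses only the digits $0,1$ and ends in $0$. Write it in runs as $1^{d_1}0^{e_1}\cdots1^{d_c}0^{e_c}$, and set
\[\langle N\rangle=(d_1,e_1,\dots,d_c,e_c).\]
This sequence may be empty. Let $\langle N\rangle^{\rm rev}$ be the reversed sequence. For $1\le s\le\infty$ define
\[\Phi_s(d_1,e_1,\dots,d_c,e_c)=\bigoplus_{h=1}^c\Z/p^{\min(e_h,t_h)},\]
where $t_h=s$ if $d_h=1$ and either $h=1$ or $e_{h-1}\ge t_{h-1}$, and $t_h=s+1$ otherwise.

\begin{thm}\label{main}
For every odd prime $p$ there is an equivalence of $j$-modules
\[THH(j)\simeq j\vee\bigvee_{n\ge1}\bigvee_{(a,b)}\Sigma^{2p^n(pa+(p-1)b)}Y_n,\]
where $a\ge0$, $b\ge1$ and $(a,b)\not\equiv(0,0),(-1,1)\pmod p$. Here $Y_n$ is the unique bounded below $j$-module for which $\pi_*(\ell\wedge_jY_n)$ is the finite $\ell_*$-module $\cT_n$ of Definition \ref{tree}. For $1\le i\le L_n$,
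\[\pi_{iq-1}Y_n\cong\pi_{(L_n-i)q}Y_n\cong
\begin{cases}
\Phi_{1+\nu(i)}\langle (p^n+i)/p^{\nu(i)}\rangle & \text{if }p\mid i,\\
\Phi_{1+\nu(L_n-i)}\langle p^n+i-1\rangle^{\rm rev} & \text{if }p\nmid i,
\end{cases}\]
and all other homotopy groups of $Y_n$ vanish.
\end{thm}

For example, $Y_1\simeq j\wedge V(1)$ and $\pi_0Y_n\cong\Z/p^n$. At $p=3$, the nonzero groups $THH_t(j)/\pi_tj$ with $t<54$ are as follows:
\begin{itemize}
\item $\Z/3$ for $t=12,15,24,27,30,33,39,42,43,44,45$;
\item $\Z/9$ for $t=36$, $(\Z/3)^2$ for $t=48$, and $\Z/3\oplus\Z/9$ for $t=51$.
\end{itemize}

To describe products, call a triple $(k;a,b)$ \emph{admissible} if $k\ge1$, $a\ge0$, $b>0$ and $p^k$ divides $a$ and $b$. A symbol indexed by an inadmissible triple is zero. We abbreviate
\[g^+_{k;a,b}=g_{k+1;\,a-(p-1)p^k,\,b+(p-1)p^k}.\]
For admissible $(k;a,b)$ and $(k';a',b')$ with $k\le k'$, put
\begin{equation}\label{alpha}
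\alpha=\frac{b'}{p^{k'}}\binom{b+b'-1}{b'},\qquad \alpha'=\frac{b'}{p^{k'}}\binom{b+b'-p^k}{b'}.
\end{equation}
By Lucas' theorem, $\alpha\equiv\alpha'\pmod p$. Let $\kappa=1+p$.

\begin{thm}\label{ring}
For a suitable generator $v$ of $\pi_q\ell$, the ring $THH_*(j;\ell)$ is the commutative $\Z_p[v]$-algebra with generators $g_{k;a,b}$ of degree $2pa+qb$, one for each admissible triple, and relations
\begin{gather}
v^{L_k}g_{k;a,b}=0,\qquad p\,g_{k;a,b}=g_{k-1;a,b}+v^{p^k}g^+_{k;a,b},\label{rel1}\\
g_{k;a,b}\,g_{k';a',b'}=\alpha\,g_{k;a+a',b+b'}+\frac{\alpha'-\alpha}{p}\,v^{p^k}g^+_{k;a+a',b+b'}\qquad(k\le k').\label{rel2}
\end{gather}
Let $\theta$ be the $\Z_p$-linear operator on this ring given by
\[\theta(1)=0,\qquad\theta(vx)=\kappa v\theta(x)+px,\qquad\theta(g_{k;a,b})=\frac{\kappa^{-L_k}-1}{p}\,v^{p^k-1}g^+_{k;a,b}.\]
Then $THH_*(j)$ is the trivial square-zero extension of the ring $\ker\theta$ by the module $\Sigma^{q-1}\coker\theta$.
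\end{thm}

Several ideas come from earlier work. The comparison of Bockstein spectral sequences for $p$ and $v_1$ is the strategy of \cite{AHL}. The modules $\cT_n$ and their self-duality are modeled on the torsion modules in \cite[\S2]{AHL}, with $v_1$ in place of $v_1^p$. The differentials in Proposition \ref{vBock} follow a recursion like that of \cite{MS}. The new steps are a range of vanishing that fixes the lengths of all $v_1$-towers, and a rigidity property of the resulting modules. Rigidity determines both the Adams operation and the $j$-module structure.

Section \ref{sec2} contains the algebra. Section \ref{sec3} contains the topology and the proofs of both theorems.

\subsection{Notation and conventions}
We work in modules over the $p$-complete sphere. Thus $THH$ is $p$-completed, and its homotopy groups are finitely generated over $\Z_p$. We write $\ell_*=\Z_p[v]$. The symbols $E$, $P$ and $P_p$ denote exterior, polynomial and height $p$ truncated polynomial algebras over $\F_p$. The sign $\doteq$ means equality up to a $p$-adic unit, and $T[x]$ is the kernel of $x$ on $T$. For an $H\Z_p$-module $R$, the boundary map is $\beta_k\colon\pi_*(R/p^k)\to\pi_{*-1}R$. Bockstein spectral sequences are singly graded.

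\section{Towers, blocks and tree modules}\label{sec2}

Throughout this section, $\theta$ denotes a $\Z_p$-linear operator of degree $-q$ on a graded $\ell_*$-module, satisfying
\begin{equation}\label{weyl}
\theta v=\kappa v\theta+p,\qquad\text{and hence}\qquad\theta v^L=\kappa^Lv^L\theta+(\kappa^L-1)v^{L-1}.
\end{equation}

\subsection{Towers and blocks}
Let $T$ be a nonnegatively graded $\ell_*$-module that is finite in each degree and $v$-power torsion. Put
\[V(t,L)=T_t[v^L]\big/\big(T_t[v^{L-1}]+(vT)_t[v^L]\big).\]
If this group is nonzero, we say that $T$ has a \emph{tower} passing through the degrees $t,t+q,\dots,t+(L-1)q$.

The images of the $T[v^L]$ form an increasing filtration of $(T/v)_t$ with quotients $V(t,L)$. The subgroups $T[v]\cap v^{L-1}T$ form a decreasing filtration of $T[v]_t$, and multiplication by $v^{L-1}$ identifies its quotients with the groups $V(t-(L-1)q,L)$. Filtering $T_t$ by the $T_t[v^i]$ then shows that $|T_t|$ is the product of the orders of the groups $V$ over all towers through $t$.

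\begin{lem}\label{towers}
Suppose a tower from $t_0$ to $t_1=t_0+(L-1)q$ passes through $t$.
\begin{enumerate}
\item If $T_t=v^eT_{t-eq}$, then $t_0\le t-eq$.
\item If $v^e$ is injective on $T_t$, then $t_1\ge t+eq$.
\item If $T$ admits an operator $\theta$, then $\kappa^L-1$ annihilates $V(t_0,L)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $t=t_0+iq$ and take $x\in T_{t_0}[v^L]$. If (1) fails, then $e>i$ and $v^ix=v^ey$ for some $y$. The decomposition $x=(x-v^{e-i}y)+v^{e-i}y$ shows that $x$ is zero in $V(t_0,L)$. If (2) fails, then $v^{i+e}x=0$, so $v^ix=0$, and again $x$ is zero in $V(t_0,L)$. For (3), formula \eqref{weyl} shows that $v^{L-1}$ kills $(\kappa^L-1)x+\kappa^Lv\theta x$.
\end{proof}

\begin{defin}
A \emph{block of level $k\ge1$} is an interval $I=[m,m']$ with $m\ge0$, $p^k\mid m$ and $m'=m+p^k$. Set
\[\Delta_I=\Sigma^{2m}\F_p[v]/v^{L_k},\qquad V_I=V(2m,L_k).\]
The module $\Delta_I$ runs from degree $2m$ to degree $2m'-2p$. The \emph{gap conditions} on $T$ require, for all $k\ge1$ and all multiples $n$ of $p^k$:
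\begin{itemize}
\item[(G1)] $T_t=v^{L_k}T_{t-L_kq}$ for $2n-q-1\le t\le2n-2$;
\item[(G2)] $v^{L_k}$ is injective on $T_t$ for $2n-q\le t\le2n-1$.
\end{itemize}
\end{defin}

Both conditions pass to extensions and direct sums. Condition (G1) passes to quotients, and (G2) passes to submodules.

\begin{lem}\label{gap}
Every $\Delta_I$ satisfies the gap conditions.
\end{lem}
\begin{proof}
The even degrees in question are $t=2(n-e)$ with $1\le e\le p-1$. Suppose $\Delta_I$ is nonzero in degree $t$. Then $m<n<m'$, so the level of $I$ exceeds $k$ and we may write $I=[n-cp^k,n+c'p^k]$ with $c,c'>0$. Comparing degrees modulo $q$ gives $c\equiv e$ and $c'\equiv p-e\pmod{p-1}$. Hence $c\ge e$ and $c'\ge p-e$. So $\Delta_I$ extends at least $2e(p^k-1)$ degrees below $t$ and at least $2(p-e)(p^k-1)$ degrees above $t$. Both numbers are at least $L_kq=2(p^k-1)$.
\end{proof}

\begin{prop}\label{blocks}
If $T$ satisfies the gap conditions, then $T$ is concentrated in even degrees and its only nonzero groups $V(t,L)$ are among the $V_I$.
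\end{prop}
\begin{proof}
The case $k=1$ shows that, modulo $2p$, the module $T/v$ lies in degrees $-1,0$ and $T[v]$ lies in degrees $0,1$. An even tower therefore runs from $2m$ to $2m'-2p$, and an odd tower from $2m-1$ to $2m'-2p+1$, where $m<m'$ are multiples of $p$. Modulo $p-1$, the difference $m'-m$ is $1$ in the even case and $0$ in the odd case.

Let $p^k\mid n$. If $m<n<m'$, or if the tower is odd and $m<n=m'$, the tower passes through the range in (G1). Lemma \ref{towers}(1) then gives $m\le n-p^k$. If $m<n<m'$, or if the tower is odd and $m=n<m'$, it passes through the range in (G2), and Lemma \ref{towers}(2) gives $m'\ge n+p^k$.

For an odd tower we have $m>0$. Choose $k$ maximal such that $[m,m']$ contains a multiple of $p^k$. Applying the inequalities to the least and greatest such multiples shows that $p^k$ divides $m$ and $m'$. By maximality, $m'-m=dp^k$ with $1\le d\le p-2$. This contradicts $d\equiv0\pmod{p-1}$.

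For an even tower with $m'-m>p$, choose $k$ maximal such that the open interval $(m,m')$ contains a multiple of $p^k$. Again $p^k$ divides $m$ and $m'$, and now $m'-m=dp^k$ with $2\le d\le p$. Since $d\equiv1\pmod{p-1}$, we get $d=p$. Maximality then forces $p^{k+1}\mid m$, so $[m,m']$ is a block. If $m'-m=p$, it is a block of level $1$.
\end{proof}

Let $I=[m,m']$ be a block of level $k$. The \emph{coordinates} of $g\in T_{2m}[v^{L_k}]$ are the pair $(\bar g,v^{L_k-1}g)\in T/v\times T[v]$.

\begin{lem}\label{coords}
If $T$ satisfies {\rm(G2)}, then $g$ is determined by its coordinates. If $g_1,g_2\in T_{2m}[v^{L_k}]$ have the same class in $V_I$, then some $g$ has coordinates $(\bar g_1,v^{L_k-1}g_2)$.
\end{lem}
\begin{proof}
If both coordinates vanish, then $g=vy$ with $y\in T_{2m-q}[v^{L_k}]$, and this group is zero by (G2). For the second claim, write $g_1-g_2=y+y'$ with $v^{L_k-1}y=0$ and $y'\in(vT)[v^{L_k}]$, and take $g=g_1-y'$.
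\end{proof}

\subsection{Tree modules}
\begin{defin}\label{tree}
Fix $n\ge1$. For a word $w=\epsilon_1\cdots\epsilon_d$ in the letters $0,1$ with $0\le d<n$, put $k(w)=n-d$ and $\|w\|=\sum_h\epsilon_hp^{n-h}$. Let
\[\widetilde\cT_n=\bigoplus_w\big(\ell_*/v^{L_{k(w)}}\big)\,g_w,\qquad|g_w|=\|w\|q.\]
Define $\ell_*$-linear endomorphisms $A$ and $B$ as follows. Set $Ag_w=g_{w0}$, read as zero if $k(w)=1$. Set $Bg_{w1}=v^{p^{k(w1)}}g_w$, and $Bg_w=0$ if $w$ does not end in $1$. Finally, let
\[\cT_n=\coker(p-A-B),\]
and write $\cT_n^i$ for its part in degree $iq$.
\end{defin}

The words form a tree, and $A$ and $B$ orient its edges, so $A+B$ is strictly triangular for some ordering of the words. Hence $\cT_n$ has a finite filtration with one quotient $\Delta_I$ of level $k(w)$ for each $w$. In particular it satisfies the gap conditions, and $\cT_n^i=0$ unless $0\le i<L_n$.

We have $AB=BA=0$. Therefore $\cT_n$ is a module over
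\[\Lambda=\Z_p[A,B]/(AB,\,A+B-p)=\{[x,x']\in\Z_p^2:x\equiv x'\bmod p\},\]
where $A=[p,0]$ and $B=[0,p]$. Multiplying $g_w$ by $[x,x']$ multiplies its two coordinates by $x$ and $x'$.

\begin{lem}\label{theta}
Let $\theta$ be any operator on $\cT_n$ satisfying \eqref{weyl}. Then
\[v\theta g_w=\frac{\kappa^{-L_{k(w)}}-1}{p}\,Bg_w.\]
Moreover, $v\theta$ on $\cT_n^i$ and $\theta v$ on $\cT_n^{i-1}$ are both multiplication by
\[\delta_i=[\kappa^i-1,\ \kappa^{i-L_n}-1].\]
\end{lem}
\begin{proof}
Put $\psi=1+v\theta$ and $k=k(w)$. Then $\psi v=\kappa v\psi$ and $\theta v=\kappa\psi-1$. So $\psi$ acts as $1$ on $\cT_n/v$ and as $\kappa^{-1}$ on $\cT_n[v]$. Comparing coordinates gives $\psi g_w=[1,\kappa^{-L_k}]g_w$, which is the first claim.

Suppose $w$ ends in exactly $e$ ones. Then $A^kg_w=B^{e+1}g_w=0$. Also $p^k$ divides $\|w\|$, and $p^{k+e}$ divides $L_n-L_k-\|w\|$. It follows that $[\kappa^{\|w\|},\kappa^{\|w\|+L_k-L_n}]$ fixes $g_w$. Thus $\psi=[\kappa^i,\kappa^{i-L_n}]$ on $\cT_n^i$, which gives the second claim.
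\end{proof}

\begin{prop}\label{coker}
For $1\le i\le L_n$, the cokernel of $\theta\colon\cT_n^i\to\cT_n^{i-1}$ and the kernel of $\theta$ on $\cT_n^{L_n-i}$ are both isomorphic to the group displayed in Theorem \ref{main}.
\end{prop}
\begin{proof}
We first present $\cT_n^i$ for $0\le i<L_n$. The inequalities $\|w\|\le i<\|w\|+L_{k(w)}$ hold exactly when the $n$-digit expansion of $i$ begins with $w1\cdots10$, where the run of ones may be empty. Equivalently, $1w$ is a proper initial segment of $1^{d_1}0^{e_1}\cdots1^{d_c}0^{e_c}$, where $\langle p^n+i\rangle=(d_1,\dots,e_c)$. Let $u_h=v^{i-\|w\|}g_w$ for $1w=1^{d_1}0^{e_1}\cdots1^{d_h}$. Then $\cT_n^i$ is the $\Lambda$-module on $u_1,\dots,u_c$ with relations
\begin{equation}\label{string}
A^{e_h}u_h=B^{d_{h+1}}u_{h+1}\quad(0\le h\le c),\qquad\text{where }u_0=u_{c+1}=0.
\end{equation}

Next, write $\delta_i=xA+x'B$. The difference $x-x'$ is a unit because $p\nmid L_n$. In $\Lambda/\delta_i$ we therefore have $A=-px'/(x-x')$ and $B=px/(x-x')$. So $\Lambda/\delta_i=\Z_p/(AB)$, with
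\[A\doteq p^{1+\nu(L_n-i)},\qquad B\doteq p^{1+\nu(i)}.\]
At least one of the two exponents is $1$. Call the other $s$.

Suppose $(A,B)\doteq(p,p^s)$. After rescaling generators, \eqref{string} presents the $\Z/p^{s+1}$-module with relations $p^{e_h}u_h=p^{sd_{h+1}}u_{h+1}$. We split off generators from left to right. At stage $h$, the relations already treated amount to $p^{t_h}u_h=0$, as is clear for $h=1$.
\begin{itemize}
\item If $e_h\ge t_h$, then $u_h$ splits off with order $p^{t_h}$, leaving the relation $p^{sd_{h+1}}u_{h+1}=0$.
\item If $e_h<t_h$, then $u_h-p^{sd_{h+1}-e_h}u_{h+1}$ splits off with order $p^{e_h}$. The remaining relation follows from $p^{s+1}u_{h+1}=0$.
\end{itemize}
This is the recursion defining $t_{h+1}$, so the group is $\Phi_s(d_1,\dots,e_c)$. If instead $(A,B)\doteq(p^s,p)$, reversing the order of the generators gives $\Phi_s(e_c,\dots,d_1)$.

If $p\nmid i$, then $v\colon\cT_n^{i-1}\to\cT_n^i$ is onto. The cokernel of $\theta$ is therefore $\cT_n^{i-1}/\delta_i$, which has the stated form.

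If $p\mid i$, this map $v$ is injective, so the cokernel of $\theta$ is the kernel of
\[\cT_n^i/\delta_i\longrightarrow(\cT_n/v)^i.\]
If $i$ has a digit greater than $1$, the target is zero and $\langle p^n+i\rangle=\langle(p^n+i)/p^{\nu(i)}\rangle$. Otherwise $e_c=\nu(i)$, and the target is cyclic of order $p^{e_c}$, generated by $u_c$. Since $p^{e_c}u_c=0$ in the source, the map splits, and its kernel is obtained by setting $u_c=0$. This deletes $d_c,e_c$ from the sequence, as dividing by $p^{\nu(i)}$ does. The cokernel has the stated form in both cases.

For the kernel, let $\bar w$ be $w$ with its letters interchanged. Pair the $\Z_p$-basis element $v^eg_w$ of $\widetilde\cT_n$ with $v^{L_{k(w)}-1-e}g_{\bar w}$. For the resulting perfect pairing, $v$ is self-adjoint and $A$ is adjoint to $B$. So $\cT_n^i$ is Pontryagin dual to $\cT_n^{L_n-1-i}$. The dual of $\theta$ on $\cT_n^{L_n-i}$ is a map $\cT_n^i\to\cT_n^{i-1}$ whose two composites with $v$ are $[\kappa^{-i}-1,\kappa^{L_n-i}-1]$. This is $\delta_i$ with $\kappa^{-1}$ in place of $\kappa$, so the calculation above applies to it unchanged.
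\end{proof}

\section{Topological Hochschild homology of $j$}\label{sec3}

Let $\psi\colon\ell\to\ell$ be the Adams operation with $\psi(v)=\kappa v$. It is a map of commutative $j$-algebras, and $j=\tau_{\ge0}\operatorname{fib}(\psi-1)$. Since $\psi-1$ vanishes on $\pi_0$, it lifts through $v$. This gives a cofiber sequence of $j$-modules
\begin{equation}\label{cof}
j\longrightarrow\ell\xrightarrow{\ \theta\ }\Sigma^q\ell,\qquad v\theta=\psi-1;
\end{equation}
compare \cite[\S3]{Ho}. The identity $\psi v=\kappa v\psi$ gives \eqref{weyl} after composing with $v$. We may cancel $v$, because there are no nonzero $j$-module maps $\Sigma^q\ell\to\Sigma^{-1}H\Z_p$. So \eqref{weyl} holds on $\pi_*(\ell\wedge_jZ)$ for every $j$-module $Z$.

Write
\[THH(j;\ell)=\ell\vee X,\qquad T=\pi_*X,\qquad R=THH(j;H\Z_p).\]

We use the following standard facts about $\ell$; see \cite{MS}, \cite[Thm.~5.12]{AnR} and \cite[\S6.1]{Rav}.
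\begin{itemize}
\item[(F1)] $H_*(\ell;\F_p)=P(\bar\xi_1,\bar\xi_2,\dots)\otimes E(\bar\tau_2,\bar\tau_3,\dots)$. Up to units independent of $k$, the Bockstein takes $\bar\tau_{k+1}$ to $\bar\xi_{k+1}$, and $Q_1$ takes it to $\bar\xi_k^p$.
\item[(F2)] $K(1)_*\ell=K(1)_*[t_1,t_2,\dots]/(v_1t_i^p-v_1^{p^i}t_i)$.
\item[(F3)] $THH_*(\ell;H\F_p)=E(\lambda_1,\lambda_2)\otimes P(\mu)$, with $|\lambda_i|=2p^i-1$ and $\mu^{p^{k-1}}=\sigma\bar\tau_{k+1}$. The Bockstein of $\mu$ is a unit multiple of $\lambda_2$.
\end{itemize}

We also need a diagram chase. Let $\phi\colon U\to M$ be a map of $\ell$-modules with cofiber $C$. A class in $\pi_*(C/v)$ has two boundaries, one in $\pi_*C$ and one in $\pi_*(U/v)$.
\begin{itemize}
\item[(F4)] If $\phi(h)=vf$, then some class in $\pi_*(C/v)$ has as its boundaries the images of $f$ and $\pm h$. Conversely, given a class whose first boundary is the image of $f$, there is an $h$ with $\phi(h)=vf$ such that its second boundary is the image of $\pm h$. The sign depends only on the parity of the degree.
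\end{itemize}
Both directions follow by writing $C/v$ as the cofiber of $U\cup_{\Sigma^qU}\Sigma^qM\to M$.

\subsection{Computing the $v_1$-Bockstein spectral sequence}
From now on, $U=\ell\wedge\ell$ and $M=\ell\wedge_j\ell$, viewed as $\ell$-algebras through the left factor, and $\phi\colon U\to M$ is the canonical map. Write $v_R$ for $v$ in the right factor. There is a pushout of commutative ring spectra
\begin{equation}\label{push}
THH(j;\ell)\simeq\ell\wedge_UM.
\end{equation}

\begin{lem}
The $\ell_*$-module $\pi_*M$ is free, and $\pi_*(M/v)$ is the divided power algebra over $\Z_p$ on $t=v_R/p$.
\end{lem}
\begin{proof}
Smashing \eqref{cof} with $\ell$ over $j$ gives a cofiber sequence $\ell\to M\to\Sigma^qM$, which is split by the multiplication. So $\pi_*M$ is free, with one generator in each degree $bq$ for $b\ge0$. Rationally $\pi_*(M/v)$ is $\mathbb Q_p[v_R]$. The map $1\wedge\theta$ sends $v_R^b$ to $(\kappa^b-1)v_R^{b-1}$, and for $b\ge1$ it takes generators to generators. Hence the generator in degree $bq$ is $v_R^b/\prod_{i=1}^b(\kappa^i-1)\doteq t^b/b!$.
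\end{proof}

Write $\gamma_b=t^b/b!$, and use the same name for its images.

\begin{lem}\label{hk}
For $k\ge0$ there are classes $h_k\in\pi_{L_{k+1}q}U$ and $f_k\in\pi_{p^kq}M$, both mapping to zero in $\ell_*$, such that
\[\phi(h_k)=v^{L_k}f_k,\qquad f_k\equiv t^{p^k}/p^{L_k}\pmod v.\]
For $k\ge1$, the image of $h_k$ in $H_*(\ell;\Z_p)$ is $a_k\beta_1\bar\tau_{k+1}$, where $(a_k)$ is a geometric progression in $\F_p^\times$.
\end{lem}
\begin{proof}
The class $v$ modulo $p$ comes from $\pi_q(S/p)$, so we can choose $h_0$ with $ph_0=v_R-v$. Put $f_0=\phi(h_0)$. Since $f_0\equiv t\pmod v$, the class $h_0$ reduces to a unit multiple of $\bar\xi_1$ in mod $p$ homology.

Suppose $h_{k-1}$ reduces to a unit multiple of $\bar\xi_k$, and put
\[\rho=h_{k-1}^p-v^{p^k-1}h_{k-1}.\]
By (F2), $\rho$ is $v$-power torsion in $\pi_*(U/p)$. By (F1), the $Q_1$-homology of $H_*(\ell;\F_p)$ is even. The $v$-Bockstein spectral sequence of $U/p$ therefore stops after $d^1$. So the $v$-power torsion in $\pi_*(U/p)$ is killed by $v$ and injects into $H_*(\ell;\F_p)$. It follows that $\rho$ modulo $p$ is the boundary of a unit multiple of $\bar\tau_{k+1}$.

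Applying (F4) to $p\colon U\to U$ gives $h_k$ with $ph_k=v\rho$ and with image $a_k\beta_1\bar\tau_{k+1}$. The ratio $a_{k+1}/a_k$ involves only the fixed units in (F1) and (F4). Now
\[p\,\phi(h_k)=v^{L_k}\big(f_{k-1}^p-v^{p^k-p^{k-1}}f_{k-1}\big).\]
Since $\pi_*M$ is free, the expression in parentheses is divisible by $p$. Let $f_k$ be the quotient. The remaining assertions follow by induction, since $\ell_*$ and $\pi_*(M/v)$ are torsion free.
\end{proof}

Let $s_k\in T$ be the image of $f_k$. By \eqref{push}, $\phi(h_k)$ maps to zero in $THH_*(j;\ell)$. In particular, $t$ maps to zero in $\pi_*R$. Using $b\gamma_b=t\gamma_{b-1}$ and $\nu((p^k)!)=L_k$, we obtain
\begin{equation}\label{torsion}
v^{L_k}s_k=0\ \text{ in }T,\qquad s_k\doteq\gamma_{p^k}\ \text{ and }\ b\gamma_b=0\ \text{ in }\pi_*R.
\end{equation}

The ring in the next statement is known \cite{AK,Ho}. We include a proof in order to identify the classes $s_k$ in it.

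\begin{prop}\label{modp}
We have
\[THH_*(j;H\F_p)=E(\lambda',\lambda)\otimes P(\mu)\otimes P_p(s_1,s_2,\dots),\]
where $|\lambda'|=pq+1$, the class $\mu$ maps to the class $\mu$ of {\rm(F3)}, and $\lambda$ is the Bockstein of $\mu$.
\end{prop}
\begin{proof}
By \eqref{push}, $THH(j;H\F_p)=H\F_p\wedge_{H\F_p\wedge\ell}(H\F_p\wedge_j\ell)$. The Whitehead tower of the last factor gives a multiplicative spectral sequence starting from
\[E(\lambda_1,\lambda_2)\otimes P(\mu)\otimes P_p(t,\gamma_p,\gamma_{p^2},\dots).\]
Its differentials raise the degree in the last factor, and the $\gamma_b$ are infinite cycles. The class $t$ must be hit, so $d\lambda_1\doteq t$. This is the shortest possible differential, and it vanishes on $\lambda_2$ and $\mu$ for degree reasons. The next page is
\[E(\lambda_1t^{p-1},\lambda_2)\otimes P(\mu)\otimes P_p(\gamma_p,\gamma_{p^2},\dots).\]
No generator has a possible target for a longer differential. The relations $\gamma_{p^k}^p=0$ already hold in $\pi_*(H\F_p\wedge_j\ell)$, so there are no multiplicative extensions. The statement about $\lambda$ follows from (F3).
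\end{proof}

The $v$-Bockstein spectral sequence of $THH(j;\ell)/p$ starts from this ring. Its differential $d^r$ lowers degree by $rq+1$. It satisfies the Leibniz rule, because $S/p$ has a unital multiplication. Define $r(0)=0$ and $r(n)=L_n-r(n-1)$. Thus $r(1)=1$ and $r(n+1)=p^n+r(n-1)$.

\begin{prop}\label{vBock}
For $n\ge1$,
\[E^{r(n-1)+1}=E^{r(n)}=E(\lambda_n',\lambda_n'')\otimes P(\mu_n)\otimes P_p(s_n,s_{n+1},\dots),\]
where $\mu_n=\mu^{p^{n-1}}$, $|\lambda_n'|=(p^n+r(n-1))q+1$ and $|\lambda_n''|=(p^n+r(n))q+1$. The $s_i$ are infinite cycles, and
\[d^{r(n)}\lambda_n''\doteq s_n,\qquad d^{r(n)}\mu_n\doteq\lambda_n'.\]
\end{prop}
\begin{proof}
The $s_i$ lift to $T$, so they are infinite cycles. Assume that $E^{r(n-1)+1}$ is as stated, which holds for $n=1$. The only monomials of positive degree at most $2p^{n+1}$ are $s_n,\lambda_n',\lambda_n'',\mu_n$, in increasing order of degree. The unit is never hit. Differentials from $\lambda_n'$ to $s_n$, or from $\mu_n$ to $\lambda_n''$, would have length $r(n-1)$, and that page has passed. The only remaining possibilities on generators are the two displayed differentials.

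By \eqref{torsion}, $s_n$ is hit by a differential of length at most $L_n$. Its source has degree less than $2p^{n+1}$, so $d^{r(n)}\lambda_n''\doteq s_n$.

Suppose $d^{r(n)}\mu_n=0$. The next page would be
\[E(\lambda_n',\lambda_n''s_n^{p-1})\otimes P(\mu_n)\otimes P_p(s_{n+1},\dots).\]
Here $\lambda_n'$ and $\mu_n$ have no possible targets. A target for $\lambda_n''s_n^{p-1}$ would have degree a multiple of $q$ less than $p^{n+1}q$. The even monomials of positive degree in that range are $\mu_n^a$ with $0<a<p-1$, and their degrees are not multiples of $q$. So the spectral sequence would collapse and $s_{n+1}$ would survive, contradicting \eqref{torsion}.

Hence both differentials occur. The next page has the stated form, with $\lambda'_{n+1}=\lambda_n''s_n^{p-1}$ and $\lambda''_{n+1}=\lambda_n'\mu_n^{p-1}$.
\end{proof}

\subsection{Coefficients in $H\Z_p$}
To control products we need an exact form of the familiar rule for the higher Bockstein of a $p$th power; compare \cite[Prop.~6.8]{May}.

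\begin{lem}\label{power}
Let $R'$ be a commutative $H\Z_p$-algebra and let $z\in\pi_{2n}(R'/p^k)$. There is a class $z'\in\pi_{2np}(R'/p^{k+1})$ such that, in $\pi_*(R'/p^k)$,
\[z'=z^p\qquad\text{and}\qquad\beta_{k+1}z'=z^{p-1}\beta_kz.\]
\end{lem}
\begin{proof}
It suffices to treat the free commutative algebra on the complex $C$ with basis $x,y$, where $|x|=2n$ and $dx=p^ky$. Its weight $p$ part $D=(C^{\otimes p})_{h\Sigma_p}$ maps to the strict symmetric power $D'$. The latter has basis $x^p,x^{p-1}y$, with $d(x^p)=p^{k+1}x^{p-1}y$.

Filter by the number $i$ of factors $y$. The $i$th layer of $D$ computes the homology of $\Sigma_{p-i}\times\Sigma_i$ with coefficients in the sign representation of $\Sigma_i$. For $0<i<p$ this group has order prime to $p$. For $i=0$ its reduced homology starts in degree $q-1$. For $i=p$ the homology is $\Z/p$ in degrees $p-2,\,p-2+q,\dots$. So through degree $2np$, the fiber of $D\to D'$ has just one nonzero homology group, a $\Z/p$ in degree $2np-2$. The boundary map into it vanishes, because the mod $p$ class $x^{p-1}y$ comes from $D$. Thus
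\[H_{2np}D=0,\qquad H_{2np-1}D\cong H_{2np-1}D',\qquad H_{2np-2}D\cong\Z/p.\]

In particular, $D\to D'$ is an isomorphism on $H_{2np}(-;\Z/p^e)$ for every $e$. Let $z'$ correspond to $x^p$ for $e=k+1$. The boundary of the mod $p^k$ class $x^{p-1}y$ lies in $\Z/p$ and reduces to $(p-1)x^{p-2}y^2=0$. So this class lifts to $H_{2np-1}D$. Both identities can now be checked in $D'$, where they are clear.
\end{proof}

Starting from $z_1=\mu$, the lemma gives classes $z_k\in\pi_{2p^{k+1}}(R/p^k)$. For $p^k\mid a$ put $z^a=z_k^{a/p^k}\in\pi_{2pa}(R/p^k)$. These classes are compatible under reduction. For positive $a$ divisible by $p$, define $\eta_a\in\pi_{2pa-1}R$ by
\[\beta_{\nu(a)}(z^a)=p^{-\nu(a)}a\,\eta_a.\]
Then $a\eta_a=0$. We claim that
\begin{equation}\label{eta}
\eta_az^{a'}=\eta_{a+a'}\quad\text{in }\pi_*(R/p^k),\qquad\text{whenever }p^k\mid a'.
\end{equation}
If $p^k\mid a$, the Leibniz rule and Lemma \ref{power} give $\eta_a=z_k^{a/p^k-1}\beta_kz_k$ modulo $p^k$, and the claim follows.

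Now suppose $i=\nu(a)<k$ and $a'>0$. Let $\iota\colon R/p^i\to R/p^k$ be induced by $p^{k-i}$. It is $R/p^k$-linear, and $\beta_k\iota=\beta_i$. Applying the Leibniz rule to $\iota(z^{a+a'})=\iota(z^a)z^{a'}$ gives
\[p^{-i}(a+a')\,\eta_{a+a'}=p^{-i}a\,\eta_az^{a'}+p^{-k}a'\,\iota(z^a\eta_{a'}).\]
By the first case, the last term is $p^{-i}a'\eta_{a+a'}$. This proves \eqref{eta}.

The ring in Proposition \ref{modp} lies in degrees $0,\pm1$ modulo $2p$. So $\pi_*R$ lies in degrees $0,-1$ modulo $2p$ as soon as its reduced part is finite in each degree. We check this with the $p$-Bockstein spectral sequence, whose pages are
\begin{equation}\label{pBock}
E^k=E(\epsilon_k,\lambda\mu^{p^{k-1}-1})\otimes P(\mu^{p^{k-1}})\otimes P_p(\gamma_{p^k},\gamma_{p^{k+1}},\dots),\qquad|\epsilon_k|=p^kq+1.
\end{equation}
Indeed, assume \eqref{pBock} for some $k$. Lemma \ref{power} gives $d^k\mu^{p^{k-1}}=\lambda\mu^{p^{k-1}-1}$. The $\gamma_b$ are integral classes, and $p^k\gamma_{p^k}=0$ forces $d^k\epsilon_k\doteq\gamma_{p^k}$. This gives \eqref{pBock} for $k+1$, with $\epsilon_{k+1}=\epsilon_k\gamma_{p^k}^{p-1}$. Hence $E^\infty=\F_p$, as required.

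For $p\mid m$, let $G_m$ and $H_m$ be the reduced parts of $\pi_{2m}R$ and $\pi_{2m-1}R$. Since $\pi_{2m+1}R=0$, the map $\beta_k\colon\pi_{2m+1}(R/p^k)\to G_m[p^k]$ is an isomorphism. For $p^k\mid a$ we can therefore define
\[Z^a\colon G_m[p^k]\to G_{m+pa}[p^k],\qquad Z^a(\beta_k\xi)=\beta_k(z^a\xi).\]
Using $\iota$, one sees that these operators are compatible as $k$ varies. They commute with multiplication by even classes and satisfy $Z^aZ^{a'}=Z^{a+a'}$. By \eqref{eta}, they also satisfy $\eta_aZ^{a'}x=\eta_{a+a'}x$.

To an admissible triple $(k;a,b)$ attach the level $k$ block $[m,m']$ with $m=pa+(p-1)b$, and the classes
\[x_{k;a,b}=Z^a(p^{-k}b\,\gamma_b)\in G_m[p^k],\qquad y_{k;a,b}=p^{k-1}\eta_{a+p^k}\gamma_{b-p^k}\in p^{k-1}H_{m'}.\]
Define $y^+$ in the same way as $g^+$.

\begin{prop}\label{R}
For each block $[m,m']$ of level $k$, the classes $x_{k;a,b}$ and $y_{k;a,b}$ attached to it are bases of
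\[G_m[p^k]/G_m[p^{k-1}]\qquad\text{and}\qquad p^{k-1}H_{m'}/p^kH_{m'},\]
respectively. If $p^k\nmid m$, then $p^{k-1}$ annihilates $G_m$ and $H_m$. With $\alpha,\alpha'$ as in \eqref{alpha} and $k\le k'$, we have
\begin{gather}
p\,x_{k;a,b}=x_{k-1;a,b},\qquad p\,y_{k;a,b}=y^+_{k;a,b},\label{R1}\\
x_{k;a,b}\,x_{k';a',b'}=\alpha\,x_{k;a+a',b+b'},\qquad y_{k;a,b}\,x_{k';a',b'}=\alpha'\,y_{k;a+a',b+b'},\label{R2}\\
\gamma_{b-p^k}\,x_{k;a,p^k}=\tbinom{b-1}{p^k-1}x_{k;a,b},\qquad\gamma_{b-p^k}\,y_{k;a,p^k}=y_{k;a,b}.\label{R3}
\end{gather}
\end{prop}
\begin{proof}
Formulas \eqref{R2} and \eqref{R3} follow from the properties of $Z^a$ and from $\gamma_b\gamma_{b'}=\binom{b+b'}{b'}\gamma_{b+b'}$. The first formula in \eqref{R1} is immediate. For the second, $p^k\eta_{a+p^k}\gamma_{b-p^k}$ vanishes unless $p^{k+1}$ divides both $a+p^k$ and $b-p^k$. In that case it is $y^+_{k;a,b}$.

Since $\pi_{2m+1}R=\pi_{2m-2}R=0$ for $p\mid m$, the page $E^k$ satisfies
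\[E^k_{2m+1}\cong G_m[p^k]/G_m[p^{k-1}],\qquad E^k_{2m-1}\cong p^{k-1}H_m/p^kH_m.\]
By \eqref{pBock}, both groups vanish unless $p^k\mid m$. The class $x_{k;0,p^k}=\gamma_{p^k}$ has order $p^k$, so it corresponds to a unit multiple of $\epsilon_k$. Note that $\binom{b-1}{p^k-1}\equiv1\pmod p$. It follows from \eqref{R3} that $x_{k;a,b}$ corresponds to a unit multiple of $\epsilon_k\mu^{a/p}\gamma_{b-p^k}$. The class $y_{k;a,b}$ corresponds to $\lambda\mu^{p^{k-1}-1}\mu^{a/p}\gamma_{b-p^k}$. These are the monomial bases of $E^k$ in the two degrees.
\end{proof}

\subsection{Coefficients in $\ell$}
\begin{prop}\label{even}
The module $T$ is finite in each degree, is $v$-power torsion, and satisfies the gap conditions. In particular, it is concentrated in even degrees.
\end{prop}
\begin{proof}
Finiteness follows from that of $\pi_*(X/v)$. By Proposition \ref{vBock}, $\pi_*(X/p)$ is a sum of cyclic modules of length $r(n)\le L_n$, one for each element of a basis of the image of $d^{r(n)}$. So $T/p$ and $T[p]$ are $v$-power torsion, and therefore so is $T$.

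Every even class in $E^{r(n)}$ has degree divisible by $2p^n$, because $|\lambda_n'\lambda_n''|=2p^nq+2p^n$. Thus an even cyclic summand of length $r(n)$ starts in a degree divisible by $2p^n$. An odd summand ends $q+1$ degrees below the source of its differential, and so ends in a degree congruent to $1-2p$ modulo $2p^n$. Hence each even summand is a quotient of some $\Delta_I$, and each odd summand is the suspension of a submodule of some $\Delta_I$.

Let $p^k\mid n$ and $t=2(n-e)$ with $1\le e\le p-1$. By Lemma \ref{gap}, $v^{L_k}$ maps onto $\pi_t(X/p)$. It is also injective on $\pi_*(X/p)$ in degree
\[t-L_kq-1=2(n-p^k-e)+1.\]
Therefore $\pi_t(X/(p,v^{L_k}))=0$. Multiplication by $p$ is then onto on $\pi_t(X/v^{L_k})$ and injective on $\pi_{t-1}(X/v^{L_k})$. These are finite $p$-groups, so both vanish. We conclude that
\[\pi_t(X/v^{L_k})=0\qquad\text{for }2n-q-1\le t\le2n-2.\]
The long exact sequence for $v^{L_k}$ now gives (G1) and (G2), and Proposition \ref{blocks} applies.
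\end{proof}

Evenness gives identifications $(T/v)_{2m}=G_m$ and $T[v]_{2m-2p}=H_m$, compatible with multiplication by even classes of $\pi_*R$. For a block $[m,m']$, coordinates thus lie in $G_m\times H_{m'}$. Call a pair $(x,y)$ \emph{matched} if it is the coordinate pair of some element.

\begin{prop}\label{match}
For a block $I=[m,m']$ of level $k$, matching defines isomorphisms
\[G_m[p^k]/G_m[p^{k-1}]\cong V_I\cong p^{k-1}H_{m'}/p^kH_{m'}.\]
Any two representatives of corresponding classes are matched.
\end{prop}
\begin{proof}
Let $F_kG_m$ be the image of $T[v^{L_k}]$, and let $F^kH_m=H_m\cap v^{L_k-1}T$. By Proposition \ref{blocks}, the quotients of these filtrations are the groups $V_I$ for blocks starting, respectively ending, at $m$. Since $\kappa^{L_k}-1\doteq p$, Lemma \ref{towers}(3) gives $pV_I=0$. Hence
\[F_kG_m\subseteq G_m[p^k],\qquad F^{k+1}H_m\supseteq p^kH_m.\]
We prove equality by induction on $k$. There is nothing new to prove when $p^k\nmid m$. Let $I=[m,m']$ be a block of level $k$, and let $N$ be the common dimension of the two outer groups in the statement, given by Proposition \ref{R}. It suffices to show that $\dim V_I=N$.

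If $p^{k+1}\nmid m$, no block of higher level starts at $m$. Then $F_kG_m=G_m=G_m[p^k]$, so $\dim V_I=N$. Otherwise $p^{k+1}\nmid m'$, and no block of higher level ends at $m'$. Then $F^{k+1}H_{m'}=0=p^kH_{m'}$, and again $\dim V_I=N$. The last assertion is Lemma \ref{coords}.
\end{proof}

\begin{prop}\label{const}
There are $c\in\Z_p^\times$ and a $(p-1)$st root of unity $\omega$ such that $(x_{k;a,b},\,c\omega^ky_{k;a,b})$ is matched for every admissible triple.
\end{prop}
\begin{proof}
First take $(a,b)=(0,p^k)$, whose block is $[(p-1)p^k,p^{k+1}]$. By Proposition \ref{R}, the group $p^{k-1}H_{p^{k+1}}$ has order $p$ and is generated by
\[y_{k;0,p^k}=\beta_1(\mu^{p^{k-1}}).\]
It injects into $THH_*(\ell;H\Z_p)$. Indeed, by (F3) and Lemma \ref{power}, $\mu^{p^{k-1}}$ supports a nonzero $d^k$ in the $p$-Bockstein spectral sequence of that spectrum, as in \cite[\S3.2]{AHL}.

We compute the coordinates of $s_k$. The first is $p^{-L_k}(p^k)!\,\gamma_{p^k}$, and its coefficient is $(-1)^k$ modulo $p$. For the second, let $C$ be the cofiber of $\phi\colon U\to M$. The pushout \eqref{push} gives a map $C\to X$. By naturality along $j\to\ell$, the composite $C\to X\to THH(\ell)/\ell$ factors as
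\[C\longrightarrow\operatorname{cofib}(U\to\ell)\xrightarrow{\ \sigma\ }THH(\ell)/\ell.\]
Apply (F4) to $\phi(h_k)=v\cdot v^{L_k-1}f_k$. The resulting class in $\pi_*(C/v)$ maps to the second coordinate of $s_k$ in $\pi_*(X/v)$. Its further image in $THH_*(\ell;H\Z_p)$ is therefore
\[\pm\sigma h_k=\pm a_k\,\sigma\beta_1\bar\tau_{k+1}=\pm a_k\,\beta_1(\mu^{p^{k-1}}),\]
with signs independent of $k$. Since $(a_k)$ is a geometric progression, this proves the claim for $(0,p^k)$, with suitable $c$ and $\omega$. Put $c_k=c\omega^k$.

Matched pairs of level $k$ are preserved under multiplication by any class in $G_{m''}$ with $p^k\mid m''$, since such a class lifts to $T$. Let $x$ be matched with $c_ky_{k;a,p^k}$. By \eqref{R2},
\[y_{k;a,p^k}\,\gamma_{p^k}=y_{k;a,2p^k}=y_{k;0,p^k}\,x_{k;a,p^k}.\]
So $\gamma_{p^k}x$ and $\gamma_{p^k}x_{k;a,p^k}$ are matched with the same element. Every basis element $x_{k;a',b'}$ in the degree of $x$ has $b'/p^k\equiv1\pmod p$. By \eqref{R2}, multiplication by $\gamma_{p^k}$ sends it to a unit multiple of $x_{k;a',b'+p^k}$. This multiplication is thus injective on the relevant group $V_I$, and $x=x_{k;a,p^k}$ there. This proves the claim for $b=p^k$. The general case follows from \eqref{R3}.
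\end{proof}

Let $g_{k;a,b}\in T$ be the unique element with coordinates $(x_{k;a,b},c\omega^ky_{k;a,b})$.

\begin{cor}\label{Tstr}
After replacing $v$ by $\omega^{-1}v$, these classes satisfy \eqref{rel1} and \eqref{rel2}. The relations \eqref{rel1} present $T$ as an $\ell_*$-module, and
\[T\cong\bigoplus_{n\ge1}\bigoplus_{(a,b)}\Sigma^{2p^n(pa+(p-1)b)}\cT_n,\]
with the index set of Theorem \ref{main}.
\end{cor}
\begin{proof}
Before the replacement, regard $g_{k-1;a,b}$ and $\omega^{-1}v^{p^k}g^+_{k;a,b}$ as elements killed by $v^{L_k}$. By \eqref{R1}, their coordinates are $(px_{k;a,b},0)$ and $(0,c\omega^kpy_{k;a,b})$. Both relations now follow by comparing coordinates, using \eqref{R2} and $\omega^{p^k}=\omega$.

Give each admissible triple $(k;a,b)$ with $k\ge2$ two children:
\[(k-1;a,b)\qquad\text{and}\qquad(k-1;\,a+(p-1)p^{k-1},\,b-(p-1)p^{k-1}).\]
A triple $(k;a,b)$ is a first child exactly when $(a/p^k,b/p^k)\equiv(0,0)\pmod p$. It is a second child exactly when this pair is congruent to $(-1,1)$. Each triple has finitely many ancestors, since passing to a parent raises the level without raising the degree. So the triples form a forest of finite binary trees, whose roots give the index set of Theorem \ref{main}. The module $T'$ presented by \eqref{rel1} is therefore the displayed direct sum.

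The map $T'\to T$ is onto, because the $x_{k;a,b}$ generate $T/v$. The source has a filtration with one quotient $\Delta_I$ for each triple attached to $I$. By Propositions \ref{R} and \ref{match}, the number of these triples is $\dim V_I$. So $T'$ and $T$ have the same order in each degree.
\end{proof}

\subsection{Descent from $\ell$ to $j$}
Call a $j$-module $W$ \emph{good} if it is bounded below and $\pi_*(\ell\wedge_jW)$ is a direct sum of modules having finite filtrations with quotients of the form $\Delta_I$.

\begin{lem}\label{rigid}
If $W$ and $W'$ are good, every $\ell_*$-linear map $\pi_*(\ell\wedge_jW)\to\pi_*(\ell\wedge_jW')$ is induced by a $j$-module map $W\to W'$.
\end{lem}
\begin{proof}
Call the two modules $N$ and $N'$. They are even, and $\ell_*$ has global dimension $2$. The universal coefficient spectral sequence \cite[IV.4.1]{EKMM} therefore collapses. So the given map is realized by a map of $\ell$-modules, or equivalently by a $j$-module map $W\to\ell\wedge_jW'$. By \eqref{cof}, the obstruction to lifting it to $W'$ lies in
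\[[\ell\wedge_jW,\ \Sigma^q\ell\wedge_jW']_\ell.\]
This group is an extension of $\Hom_{\ell_*}(N,\Sigma^qN')$ by $\Ext^2_{\ell_*}(\Sigma^2N,\Sigma^qN')$.

To see that both vanish, we may take $N=\Delta_I$ for a block $I=[m,m']$ of level $k$, and use the Koszul resolution on $(p,v^{L_k})$. The first group embeds in $N'_{2m-q}[v^{L_k}]$, which is zero by (G2). The second is a quotient of $(N'/v^{L_k})_{2m'-q}$, which is zero by (G1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $THH(j)=j\vee W$. Then $\pi_*(\ell\wedge_jW)=T$, so $W$ is good by Corollary \ref{Tstr}. By Lemma \ref{rigid}, the projection onto each summand $T_\xi$ of that corollary is realized by a self-map of $W$. Its telescope $W_\xi$ is connective and has $\pi_*(\ell\wedge_jW_\xi)=T_\xi$.

Since $\pi_0j=\pi_0\ell$, the functor $\ell\wedge_j-$ detects the connectivity of bounded below modules, and so it detects equivalences between them. The connectivities of the $W_\xi$ tend to infinity. Hence
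\[W\longrightarrow\prod_\xi W_\xi\simeq\bigvee_\xi W_\xi\]
is an equivalence.

Each $W_\xi$ desuspends to a bounded below $j$-module $Y_n$ with $\pi_*(\ell\wedge_jY_n)\cong\cT_n$. Every $n$ occurs, for example with $(a,b)=(0,1)$. Lemma \ref{rigid} shows that $Y_n$ is unique up to equivalence. Finally, \eqref{cof} gives exact sequences
\[0\to\pi_{iq}Y_n\to\cT_n^i\xrightarrow{\ \theta\ }\cT_n^{i-1}\to\pi_{iq-1}Y_n\to0,\]
and shows that $\pi_*Y_n$ vanishes in all other degrees. Proposition \ref{coker} computes these groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
Corollary \ref{Tstr} gives the presentation, because \eqref{rel2} expresses each product of generators as a linear combination of generators. We rescale $\theta$ along with $v$, so that \eqref{cof} and \eqref{weyl} still hold.

By the splitting just proved, $\theta$ preserves each summand $T_\xi$. Lemma \ref{theta} then computes $v\theta(g_{k;a,b})$. By (G2), $v$ is injective in the degree of $\theta(g_{k;a,b})$, and the stated formula follows.

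Smashing \eqref{cof} with $THH(j)$ over $j$ gives a cofiber sequence of $THH(j)$-modules
\[THH(j)\longrightarrow THH(j;\ell)\xrightarrow{\ \theta\ }\Sigma^qTHH(j;\ell).\]
Since $THH_*(j;\ell)$ is even, the even part of $THH_*(j)$ is the subring $\ker\theta$, and the odd part is the module $\Sigma^{q-1}\coker\theta$. A product of two odd classes is even and maps to zero in $THH_*(j;\ell)$, so it vanishes.
\end{proof}

\begin{rem}
The theorems cover all the primes treated in \cite{AK}, but they say nothing about $p=2$. The congruences modulo $p-1$ used in Propositions \ref{blocks} and \ref{vBock} carry no information at that prime. The splitting is one of $j$-modules, and we do not claim that it respects the circle action.
\end{rem}

\end{document}
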